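# Asymptotic stability of standing waves for a NLS equation with concentrated nonlinearity in dimension three: a proof through the charge equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Adami, Noja and Ortoleva on the asymptotic stability of standing waves for the Schrödinger equation in $\mathbb R^3$ with a power nonlinearity concentrated at a point, in the presence of an internal mode. The charge of the solution is compared with an explicit sum of five harmonics. The difference is controlled by the Paley–Wiener theorem, and the slow dynamics is read off from the balance of mass and energy. No spectral projection, dispersive estimate for the linearized operator or normal form is used. The proof covers the whole interval $\frac1{\sqrt2}<\sigma<\frac{\sqrt3+1}{2\sqrt2}$ of powers, and it improves the $L^2$ remainder from $O(t^{-1/4})$ to $O(t^{-1/2})$.

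## I. INTRODUCTION

The subject of this paper is the equation
$$
i\frac{du}{dt}=H_{\alpha(u)}u,\qquad \alpha(u)=-\nu|q|^{2\sigma},\qquad \nu>0,\quad 0<\sigma<1. \tag{1}
$$
Here $u=\phi+q/(4\pi|x|)$ is a function on $\mathbb R^3$, and $q\in\mathbb C$ is called its charge. The point interaction $H_\alpha$ maps $u$ to $-\Delta\phi$, under the boundary condition $\phi(0)=\alpha q$. The energy space $V$ consists of the $u\in L^2$ of this form with $\nabla\phi\in L^2$. We set
$$
\|u\|_V^2=\|\nabla\phi\|_{L^2}^2+|q|^2,\qquad \|u\|_{L^1_w}=\int_{\mathbb R^3}\big(1+|x|^{-1}\big)|u|\,dx .
$$
Equation (1) has the standing waves $e^{i\omega t}\Phi_\omega$, where
$$
\Phi_\omega(x)=\Big(\frac{\sqrt\omega}{4\pi\nu}\Big)^{\frac1{2\sigma}}\frac{e^{-\sqrt\omega|x|}}{4\pi|x|},\qquad \omega>0 .
$$

Adami, Noja and Ortoleva proved their asymptotic stability for $\sigma<1/\sqrt2$ in [1]. For $\sigma>1/\sqrt2$ the linearization acquires an internal mode, with eigenvalues $\pm i\xi\omega$, where $\xi=2\sigma\sqrt{1-\sigma^2}$. Its second harmonic lies inside the continuous spectrum when $\xi>1/2$, that is, when $\sigma<\frac{\sqrt3+1}{2\sqrt2}$. In [2] the same authors proved asymptotic stability for $\sigma\in(1/\sqrt2,\sigma^*)$, with an unspecified $\sigma^*\le\frac{\sqrt3+1}{2\sqrt2}$, and gave numerical evidence for the rest of the interval.

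To our knowledge theirs is the only available proof. It follows the theory of radiation damping of [6, 7, 15], as adapted to a point nonlinearity on the line in [11]. It requires the resolvent and the dispersive estimates of the linearized operator, a spectral decomposition frozen at a large time, four normal form transformations, and an analysis of oscillatory integrals.

The argument given here has three steps.

1. We write down an explicit approximate solution made of five harmonics, one of which is an outgoing wave. It is a refined profile in the sense of Cuccagna and Maeda [8].
2. We let its parameters follow the charge through an explicit feedback law, in place of orthogonality conditions. This is the idea of an observer in control theory [12]. The error then solves a perturbed convolution equation in $\mathbb R^2$, derived from the charge equation of [3, 4], whose symbol has no zeros. Treating a drifting phase as a small perturbation of a convolution operator is an idea we take from Beceanu [5].
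3. We compute the mass and the energy carried off by the outgoing harmonic. The two fluxes determine the frequency of the soliton and the amplitude of the internal mode. As a formal calculation this is well known in the physics literature [10, 13, 14].

We prove the following result.

**Theorem (Asymptotic stability in the presence of an internal mode).** *Let $\frac1{\sqrt2}<\sigma<\frac{\sqrt3+1}{2\sqrt2}$, $\omega_0>0$ and $R>0$. There is $\delta_0>0$ with the following property. Let $u\in C(\mathbb R^+,V)$ solve (1) with*
$$
u(0)=e^{i\gamma_0}\Phi_{\omega_0}+\chi_0,\qquad \gamma_0\in\mathbb R,\qquad \|\chi_0\|_V\le R,\qquad \|\chi_0\|_{L^1_w}\le\delta_0 .
$$
*Then there are $\omega_\infty>0$, $b_1,\gamma_\infty\in\mathbb R$ and $\psi_\infty\in L^2(\mathbb R^3)$ such that, as $t\to+\infty$,*
$$
u(t)=e^{i(\omega_\infty t+b_1\log t+\gamma_\infty)}\Phi_{\omega_\infty}+e^{it\Delta}\psi_\infty+r_\infty(t),\qquad \|r_\infty(t)\|_{L^2}=O(t^{-1/2}).
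$$

This contains the main theorem of [2], with $\sigma^*=\frac{\sqrt3+1}{2\sqrt2}$. Two points in the comparison deserve comment.

*The data.* In [2], $\chi_0$ is the sum of an internal mode of size at most $\epsilon^{1/2}$ and a function $f_0$ with $\|f_0\|_{L^1_w}\le c\epsilon^{3/2}$. The eigenfunctions belong to $V\cap L^1_w$, so such data are covered for small $\epsilon$. The function $f_0$ is also taken small in energy there; this is stated in the abstract of [2] and not repeated in the theorem. We need only a bound $R$, on which $\delta_0$ depends. Without any bound the datum need not be near the orbit of $\Phi_{\omega_0}$, since $\|\Phi_\omega\|_{L^1_w}\to0$ and $\|\Phi_\omega\|_{L^2}\to\infty$ as $\omega\to\infty$.

*The phase.* For any $k_\infty>0$ one may replace $\log t$ by $\log(1+\epsilon k_\infty t)$, as in [2], at the price of changing $\gamma_\infty$. The constant $\gamma_\infty$ is left implicit in the statement of [2]. It can be absorbed in $k_\infty$ when $b_1\ne0$, and the exact solutions $e^{i(\omega t+\gamma_0)}\Phi_\omega$ show that it is needed otherwise.

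Apart from elementary analysis, we use two published results.

**Well-posedness** ([3]; see also [16, Sections 3 and 4]). *For $0<\sigma<1$ and $u(0)\in V$, equation (1) has a unique global weak solution in $C(\mathbb R^+,V)$. It conserves the $L^2$ norm and the energy $\frac12\|\nabla\phi\|_{L^2}^2-\frac{\nu}{2\sigma+2}|q|^{2\sigma+2}$.*

**Paley–Wiener theorem** ([9, Chapter 2, Theorem 4.1]). *Let $K\in L^1(\mathbb R^+)$ be matrix valued, and let its Laplace transform satisfy $\det(1-\hat K(\lambda))\ne0$ for $\operatorname{Re}\lambda\ge0$. Then $K$ has an integrable resolvent kernel. In particular $\sup_{[0,t]}|X|\le C\sup_{[0,t]}|X-K*X|$ for all $t$ and all locally bounded $X$ vanishing at negative times.*

## II. MODULATION EQUATIONS

We write $a\cdot b=\operatorname{Re}(a\bar b)$ and $\langle f_1,f_2\rangle=\int_0^\infty f_1\cdot f_2\,dr$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^+)$. A hat denotes the Laplace transform in $t$, and $\tilde f(a)=\int_0^\infty e^{-ar}f(r)\,dr$. Square roots are principal.

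### A. The charge equation

Let $u_{\rm rad}$ be the spherical mean of $u$. The function $u-u_{\rm rad}$ has no charge and evolves by $e^{it\Delta}$, so it suffices to study
$$
v(t,r)=(4\pi\nu)^{\frac1{2\sigma}}\,4\pi r\,u_{\rm rad}(t,r).
$$
This substitution maps the radial part of $V$ onto $H^1(\mathbb R^+)$. Up to constant factors, it turns $\|u\|_{L^2}$, $\|\nabla\phi\|_{L^2}$, $\|u\|_{L^1_w}$ and the charge into $\|v\|$, $\|v_r\|$, $\|(1+r)v\|_{L^1}$ and $v(0)$. It turns $e^{it\Delta}$ into the Dirichlet group $e^{it\Delta_D}$ of the half-line, and $\Phi_\omega$ into $\varphi_\omega=\omega^{1/(4\sigma)}e^{-\sqrt\omega r}$.

From now on $q(t)=v(t,0)$. Equation (1) becomes
$$
v_t=iv_{rr},\qquad v_r(t,0)=-F(q),\qquad F(q)=|q|^{2\sigma}q . \tag{2}
$$
It holds weakly: $v\in C(\mathbb R^+,H^1)\cap C^1(\mathbb R^+,(H^1)^*)$, and $v_r(t,0)$ stands for $-F(q)$ whenever we integrate by parts. The conserved quantities are
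$$
M(v)=\tfrac12\|v\|^2,\qquad E(v)=\tfrac12\|v_r\|^2-W(q),\qquad W(q)=\frac{|q|^{2\sigma+2}}{2\sigma+2}.
$$
Since $|q|^2\le2\|v\|\|v_r\|$ and $\sigma<1$, the solution is bounded in $H^1$.

By gauge and scale invariance we may take $\gamma_0=0$ and $\omega_0=1$. Write $v(0,r)=e^{-r}+f(r)$ and
$$
\delta=\|(1+r)f\|_{L^1}+\|f\|+(\|f\|\|f'\|)^{1/2}.
$$
Nash's inequality $\|f\|^3\le C\|f\|_{L^1}^2\|f'\|$ shows that $\delta\to0$ as $\delta_0\to0$ with $R$ fixed. It is therefore enough to prove the Theorem for small $\delta$.

We extend the charge by $q(t)=e^{it}$ for $t<0$, and write $(j*q)(t)=\int_0^\infty j(s)q(t-s)\,ds$. We also set
$$
m(t)=t^{-1/2}(1+t)^{-1},\qquad \Sigma=\{a\in\mathbb C:\operatorname{Re}(e^{i\pi/4}a)>0\}.
$$
The half-plane $\Sigma$ contains the positive real axis and the negative imaginary axis.

**Lemma II.1.** *There are kernels $j_a$, holomorphic in $a\in\Sigma$, with $\hat j_a(\lambda)=(a+\sqrt{-i\lambda})^{-1}$ and $|j_a|\le Cm$. For $t\ge0$ and $|\arg a|<\pi/4$,*
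$$
q=h+j_1*(q+F(q)),\qquad \tilde v(t,a)=h_a+j_a*q, \tag{3}
$$
*where $|h|+|h_a|\le C\delta(1+t)^{-3/2}$. The constants are locally uniform in $a$.*

This concerns only the free equation and is proved in Appendix A.

For $a,\kappa\in\Sigma$ put $J_{a,\kappa}=-i\,j_a*j_\kappa$. Since $m*m\le C(1+t)^{-3/2}\le Cm$, the kernel $J_{a,\kappa}$ is $O((1+t)^{-3/2})$. By Cauchy's estimates, so are its derivatives in $\kappa$. Moreover $(\lambda-i\kappa^2)\hat J_{a,\kappa}=1-(a+\kappa)\hat j_a$, which means
$$
J_{a,\kappa}(0)=1,\qquad \dot J_{a,\kappa}=i\kappa^2J_{a,\kappa}-(a+\kappa)j_a . \tag{4}
$$

### B. The profile

Let $\tau=\sqrt{1-\sigma^2}<\sigma$, so that $\xi=2\sigma\tau\in(\frac12,1)$. Set
$$
\mu_n=\sqrt{1+n\xi}\quad(-1\le n\le2),\qquad \mu_{-2}=-i\sqrt{2\xi-1},\qquad g=\frac{\tau}{1-\sigma},\qquad c_{\pm1}=\frac{1\pm g}2 .
$$
One checks directly that
$$
\mu_{\pm1}=\sigma\pm\tau,\qquad (\mu_{\pm1}-1)c_{\pm1}=\sigma,\qquad c_{\pm1}^2=\frac{1\pm\tau}{2(1-\sigma)} . \tag{5}
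$$

The parameters of the profile are $\theta,\ell\in\mathbb R$ and $z\in\mathbb C$. We define $\omega=e^{4\sigma\ell}$, $\kappa_n=\sqrt\omega\,\mu_n\in\Sigma$ and
$$
(A_{-2},A_{-1},A_0,A_1,A_2)=e^{\ell+i\theta}\big(c_{-2}\bar z^2,\ c_{-1}\bar z,\ 1+c_0|z|^2,\ c_1z,\ c_2z^2\big),\qquad Q=\sum_nA_n .
$$
Let $D=\omega(\partial_\theta+\xi\,\partial_{\arg z})$ be the derivative along the flow $\dot\theta=\omega$, $\dot\ell=0$, $\dot z=i\xi\omega z$. Then $DA_n=i\kappa_n^2A_n$, so along this flow $\sum_nA_ne^{-\kappa_nr}$ solves $v_t=iv_{rr}$. Its term $n=-2$ is an outgoing wave. The next lemma says that it almost satisfies the boundary condition.

**Lemma II.2.** *The constants $c_0,c_{\pm2}$ can be chosen so that*
$$
\beta:=\sum_n\kappa_nA_n-F(Q)=O(|z|^3), \tag{6}
$$
*locally uniformly in $\ell$. With this choice $c_{-2}\ne0$.*

The proof, in Appendix B, amounts to solving a $2\times2$ linear system. The inequality $c_{-2}\neq0$ is the Fermi golden rule for this model. There and below we use the identity
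$$
\det\begin{pmatrix}x_+-1-\sigma&-\sigma\\-\sigma&x_--1-\sigma\end{pmatrix}=\tfrac12(S-2)(S-2\sigma),\qquad S=x_++x_-, \tag{7}
$$
which holds whenever $x_+^2+x_-^2=2$, because then $x_+x_-=S^2/2-1$.

### C. The equation for the error

Given the continuous function $q$, we *define* the parameters by the ordinary differential equations
$$
\dot\theta=\omega+\operatorname{Im}y,\qquad \dot\ell=\operatorname{Re}y,\qquad \dot z=i\xi\omega z+\operatorname{Re}y,\qquad y:=e^{-i\theta}(q-Q), \tag{8}
$$
with $\theta=\ell=z=0$ at $t=0$. For $t<0$ we put $\theta=t$ and $\ell=z=y=0$. On functions of the parameters,
$$
\frac d{dt}=D+\partial_y,\qquad \partial_y:=\operatorname{Im}y\,\partial_\theta+\operatorname{Re}y\,(\partial_\ell+\partial_{\operatorname{Re}z}).
$$

Let $B$ be the product of $A_n$ with a smooth function of $\ell$, so that $DB=i\kappa_n^2B$. Integrate $\frac d{ds}[J_{a,\kappa_n(s)}(t-s)B(s)]$ over $s<t$ and use (4). The result is
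$$
B=j_a*\big((a+\kappa_n)B\big)+\int_0^t\partial_y\big[J_{a,\kappa_n}(t-s)B\big]\,ds, \tag{9}
$$
where the parameters and $y$ in the integrand are evaluated at time $s$.

**Proposition II.3.** *There is a kernel $K(t)$ of real-linear maps of $\mathbb C=\mathbb R^2$, with $|K|\le Cm$, having the following properties.*

*(a) If $\varepsilon$ is small and $|\ell|+|z|+|y|\le\varepsilon$ on $[0,t]$, then*
$$
|y-K*y|(t)\le|h(t)|+C\int_0^tm(t-s)\Big(|z(s)|^3+\min\{1,\varepsilon(1+t-s)\}\,|y(s)|\Big)ds .
$$

*(b) $\det(1-\hat K(\lambda))\ne0$ for $\operatorname{Re}\lambda\ge0$.*

*Proof.* (a) Sum (9) over $n$ with $a=1$ and $B=A_n$. Using (6) and $q=Q+e^{i\theta}y$, we get
$$
q-j_1*(q+F(q))=e^{i\theta}y+j_1*\beta-\int_0^te^{i\theta(s)}\,\mathcal K\big(t-s;\ell(s),z(s),y(s)\big)\,y(s)\,ds, \tag{10}
$$
where
$$
e^{i\theta}\mathcal K(t;\ell,z,y)\,y=j_1(t)\big[e^{i\theta}y+F(Q+e^{i\theta}y)-F(Q)\big]-\sum_n\partial_y\big[J_{1,\kappa_n}(t)A_n\big].
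$$
Write the increment of $F$ as an integral of $F'$. This defines $\mathcal K$ as a real-linear map, independent of $\theta$ by gauge invariance. Near $(\ell,z,y)=0$, both $\mathcal K$ and its first derivatives in these variables are bounded by $Cm(t)$.

Set $K(t)=e^{-it}\mathcal K(t;0,0,0)$. The left side of (10) equals $h$ by (3), and $|\theta(t)-\theta(s)-(t-s)|\le C\varepsilon(t-s)$ by (8). Multiplying (10) by $e^{-i\theta(t)}$ gives (a).

(b) The derivation of (10) did not use (2). It is valid for any small continuous $y$, if the parameters solve the differential equations in (8) and $q$ is defined as $Q+e^{i\theta}y$. We may therefore linearize (10) at $y=0$ on bounded time intervals.

To first order $\theta=t+\vartheta$ and $q=e^{it}(1+w)$, where
$$
w=y+\ell+\operatorname{Re}z+i(\vartheta+g\operatorname{Im}z),\qquad \dot\ell=\operatorname{Re}y,\quad \dot z=i\xi z+\operatorname{Re}y,\quad \dot\vartheta=4\sigma\ell+\operatorname{Im}y .
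$$
The linearization of (10) reads
$$
y-K*y=w-(e^{-it}j_1)*\big((2+\sigma)w+\sigma\bar w\big).
$$
Take Laplace transforms, with $\operatorname{Re}\lambda>0$. The map $y\mapsto w$ is triangular in real and imaginary parts, with diagonal entries $1+\frac1\lambda+\frac{\lambda}{\lambda^2+\xi^2}$ and $1+\frac1\lambda$. In the coordinates $(w,\bar w)$, the right side is given by the matrix in (7), with $x_\pm=\sqrt{1\mp i\lambda}$ and with its rows divided by $1+x_\pm$. Hence
$$
\det(1-\hat K)=\frac{(S-2)(S-2\sigma)}{2(1+x_+)(1+x_-)}\Big(1+\frac1\lambda\Big)\Big(1+\frac1\lambda+\frac\lambda{\lambda^2+\xi^2}\Big).
$$
The left side is continuous on $\operatorname{Re}\lambda\ge0$.

If $\lambda\notin\{0,\pm i\xi\}$, the last two factors have real part at least $1$. Also $S\notin\{2,2\sigma\}$, because $(S^2/2-1)^2=1+\lambda^2$. So the determinant does not vanish there.

At $\lambda=0$ we have $S-2\sim\lambda^2/4$, which exactly cancels the double pole. At $\lambda=\pm i\xi$ we have $S=2\sigma$ and $S'=\frac i2(x_-^{-1}-x_+^{-1})\ne0$, so a simple zero cancels the simple pole. The limit is nonzero at all three points. ∎

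## III. MAJORANTS

### A. Initial conditions and a priori bounds

We shall choose a small $\varepsilon$, then a constant $Z$, and then a large $T\geq1$, all depending only on $\sigma$. Put
$$
\rho(t)=(T+t)^{-1/2},
$$
and assume $\delta\le T^{-3/2}$. Then $|h|+|h_a|\le C\rho^3$ and $|y(0)|=|f(0)|\le CT^{-3/2}$.

Let $[0,t_*)$ be the maximal interval on which the solution of (8) exists and satisfies
$$
|\ell|+|z|+|y|<\varepsilon,\qquad |z|<Z\rho . \tag{11}
$$
It is not empty if $T$ is large. Throughout this section $t<t_*$. The constants in $O(\cdot)$ may depend on $Z$, but not on $T$ or $t_*$.

### B. The estimate for $y$

**Lemma III.1.** *If $\varepsilon$ is small and $T$ is large, then, locally uniformly in $|\arg a|<\pi/4$,*
$$
y=O(\rho^3),\qquad \tilde v(t,a)=\sum_n\frac{A_n}{a+\kappa_n}+O(\rho^3). \tag{12}
$$

*Proof.* By the mean value theorem,
$$
\int_0^tm(t-s)\Big(\frac{\rho(s)^3}{\rho(t)^3}-1\Big)ds\le\frac32\int_0^t\frac{(T+t)^{1/2}\,ds}{(t-s)^{1/2}(T+s)^{3/2}}=3\sqrt{\frac{t}{T(T+t)}}\le\frac3{\sqrt T}. \tag{13}
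$$
In particular $\int_0^tm(t-s)\rho(s)^3ds\le C\rho(t)^3$. Moreover $\int_0^\infty m(s)\min\{1,\varepsilon(1+s)\}\,ds\le4\sqrt\varepsilon$.

Let $X=y/\rho^3$. Then
$$
X-K*X=\frac{y-K*y}{\rho^3}+\int_0^tK(t-s)\Big(\frac{\rho(s)^3}{\rho(t)^3}-1\Big)X(s)\,ds .
$$
Proposition II.3, estimate (13) and the Paley–Wiener theorem give
$$
\sup_{[0,t]}|X|\le C(1+Z^3)+C\big(\sqrt\varepsilon+T^{-1/2}\big)\sup_{[0,t]}|X| ,
$$
with $C$ depending only on $\sigma$. We fix $\varepsilon$ so small that the last term is absorbed for large $T$. This proves the first claim.

By (3), we now have $\tilde v(t,a)=\sum_nj_a*A_n+O(\rho^3)$. Identity (9) with $B=A_n/(a+\kappa_n)$ gives $j_a*A_n=B+O(\rho^3)$, which proves the second claim. ∎

### C. The equations for mass and energy

We separate the outgoing harmonic from the localized ones:
$$
U=\sum_{n\ge-1}A_ne^{-\kappa_nr},\qquad \eta=v-U,\qquad p=A_{-2},\qquad k=i\kappa_{-2}=\sqrt{(2\xi-1)\omega}.
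$$
With $Y=DU=iU_{rr}$ and $G=\partial_yU$ we have
$$
U_t=Y+G,\qquad \eta_t=i\eta_{rr}-G .
$$
By (12), $\tilde\eta(t,a)=p/(a-ik)+O(\rho^3)$. Thus $\tilde\eta$ is $O(\rho^2)$, and by Cauchy's estimate so is $\partial_a\tilde\eta$. The functions $G$ and $G_{rr}$ are combinations of $e^{-\kappa_nr}$ and $re^{-\kappa_nr}$, $n\ge-1$, with coefficients $O(\rho^3)$. Therefore
$$
\langle G,\eta\rangle=O(\rho^5),\qquad \langle G_{rr},\eta\rangle=O(\rho^5). \tag{14}
$$
At $r=0$, equations (2) and (6) give
$$
P:=-U_r-F(Q)=ikp+\beta,\qquad \eta=p+(q-Q),\qquad \eta_r=P-\big(F(q)-F(Q)\big), \tag{15}
$$
where $q-Q=O(\rho^3)$.

We define the mass and the energy of the localized part by
$$
\mathcal M=M(v)-M(\eta)=\tfrac12\|U\|^2+\langle U,\eta\rangle,
$$
$$
\mathcal E=\tfrac12\|U_r\|^2-\langle U_{rr},\eta\rangle-p\cdot U_r(0)-W(Q).
$$
The second expression is $E(v)-\frac12\|\eta_r\|^2$, with $q$ replaced by the differentiable function $Q$ in the boundary terms. Both $\mathcal M$ and $\mathcal E$ are $C^1$ in $t$.

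**Lemma III.2.** *One has $\dot{\mathcal M}=-k|p|^2+O(\rho^5)$ and $\dot{\mathcal E}=-k^3|p|^2+O(\rho^5)$.*

*Proof.* Functions outside brackets are evaluated at $r=0$. Conservation of $M(v)$, (14) and (15) give
$$
\dot{\mathcal M}=-\langle\eta_t,\eta\rangle=i\eta_r\cdot\eta+\langle G,\eta\rangle=-k|p|^2+O(\rho^5).
$$

For the energy we use $\langle U_{rr},Y\rangle=0$ and Green's formula:
$$
\begin{aligned}
\tfrac d{dt}\tfrac12\|U_r\|^2&=-U_r\cdot U_t-\langle U_{rr},G\rangle,\\
-\tfrac d{dt}\langle U_{rr},\eta\rangle&=Y_r\cdot\eta-Y\cdot\eta_r+\langle U_{rr},G\rangle-\langle G_{rr},\eta\rangle,\\
-\tfrac d{dt}\big(p\cdot U_r+W(Q)\big)&=-\dot p\cdot U_r-p\cdot(Y_r+G_r)-F(Q)\cdot\dot Q .
\end{aligned}
$$
Add these, and use $Q=U+p$, (14), (15) and the symmetry of $F'=W''$. We find
$$
\dot{\mathcal E}=P\cdot(\dot Q-Y)+\big(Y_r+F'(Q)Y\big)\cdot(q-Q)+O(\rho^5).
$$
The definition of $P$ gives $Y_r+F'(Q)Y=-DP-F'(Q)Dp=O(\rho^2)$, so the second term is $O(\rho^5)$. In the first term, $P=ikp+O(\rho^3)$ and $\dot Q-Y=Dp+O(\rho^3)=-ik^2p+O(\rho^3)$. The claim follows. ∎

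The mass $M(\varphi_\omega)=\frac14\omega^{(1-\sigma)/(2\sigma)}$ has positive derivative in $\omega$. We can thus define a smooth function $E_*$ on $(0,\infty)$ by $E_*(M(\varphi_\omega))=E(\varphi_\omega)$. Since $\varphi_\omega$ is a critical point of $E+\omega M$, we have $E_*'(M(\varphi_\omega))=-\omega$. The excess energy
$$
I=\mathcal E-E_*(\mathcal M)
$$
will measure the internal mode.

**Lemma III.3.** *There are smooth functions $M_0$, $M_2$, $d>0$ and $\Gamma>0$ of $\ell$ such that*
$$
\mathcal M=M(\varphi_\omega)+M_0|z|^2+\operatorname{Re}(M_2z^2)+O(\rho^3), \tag{16}
$$
$$
I=d\,|z|^2+O(\rho^3),\qquad \dot I=-\Gamma I^2+O(\rho^5). \tag{17}
$$

*Proof.* In $H^1$ we have $e^{-i\theta}U=\varphi_\omega+\psi+O(|z|^2)$, where $\psi=\psi_++\psi_-$ and $\psi_\pm=e^{-i\theta}A_{\pm1}e^{-\kappa_{\pm1}r}$.

The quantity $\|U\|^2$ is a polynomial in $z,\bar z$ with coefficients depending on $\ell$. It has no linear term, because by (5) $\langle\varphi_\omega,\psi\rangle$ is a multiple of
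$$
\sum_\pm\frac{c_{\pm1}}{1+\mu_{\pm1}}=\frac\sigma\xi-\frac\sigma\xi=0 .
$$
Since also $\langle U,\eta\rangle=A_0\cdot\frac p{\kappa_0-ik}+O(\rho^3)$, we obtain (16). In particular $\mathcal M>0$ for large $T$, so $I$ is well defined.

Next,
$$
\mathcal E+\omega\mathcal M=(E+\omega M)(U)+\langle\omega U-U_{rr},\eta\rangle+\big[W(Q-p)-W(Q)-p\cdot U_r(0)\big].
$$
The middle term is $O(\rho^3)$, because $\omega-\partial_r^2$ annihilates the harmonic $n=0$. The last term is $p\cdot P+O(|p|^2)=O(\rho^4)$.

We expand the first term at the critical point $\varphi_\omega$. By (6), $\psi$ satisfies the linearized boundary condition. Hence the quadratic term of the expansion is
$$
\tfrac12\langle\omega\psi-\psi_{rr},\psi\rangle=\frac{\xi\omega}2\big(\|\psi_-\|^2-\|\psi_+\|^2\big)=\frac{\xi\sqrt\omega\,e^{2\ell}}4\Big(\frac{c_{-1}^2}{\mu_{-1}}-\frac{c_1^2}{\mu_1}\Big)|z|^2=:d\,|z|^2 .
$$
By (5) the last parenthesis equals $\tau/(2\sigma^2-1)$, which is positive. On the other hand, (16) gives $E_*(\mathcal M)+\omega\mathcal M=(E+\omega M)(\varphi_\omega)+O(\rho^4)$. Subtracting, we get the first formula in (17).

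Finally $E_*'(\mathcal M)=-\omega+O(\rho^2)$, so Lemma III.2 gives
$$
\dot I=-k(k^2+\omega)|p|^2+O(\rho^5).
$$
Since $|p|=e^\ell|c_{-2}||z|^2$, this is the second formula in (17), with $\Gamma=2\xi\omega k\,e^{2\ell}|c_{-2}|^2/d^2$. It is positive by Lemma II.2. ∎

### D. Uniform bounds

**Proposition III.4.** *For suitable $Z$ and $T$ one has $t_*=\infty$.*

*Proof.* Let $\Gamma_0$ and $d_0$ be the minima of $\Gamma$ and $d$ on $|\ell|\le\varepsilon$, and take $Z^2=3/(\Gamma_0d_0)$. Let $T$ be large.

Since $z(0)=0$, (17) shows that $I<2\rho^2/\Gamma_0$ at $t=0$. At a first time of equality we would have
$$
\dot I\le-\frac{4\rho^4}{\Gamma_0}+O(\rho^5)<-\frac{2\rho^4}{\Gamma_0}=\frac d{dt}\frac{2\rho^2}{\Gamma_0},
$$
which is impossible. So $I<2\rho^2/\Gamma_0$ on $[0,t_*)$, and $|z|^2\le\big(\frac23Z^2+O(T^{-1/2})\big)\rho^2$.

Moreover $|\dot\ell|\le|y|=O(\rho^3)$, so $|\ell|+|z|+|y|=O(T^{-1/2})$. Both inequalities in (11) thus hold with a margin, and $t_*$ cannot be finite. ∎

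## IV. LARGE TIME BEHAVIOR AND SCATTERING ASYMPTOTICS

Now $T$ is fixed and $t\to+\infty$. All the estimates of Section III hold, with $\rho$ replaced by $t^{-1/2}$.

### A. Large time behavior of the parameters

**Lemma IV.1.** *There are $\omega_\infty>0$ and $b_1,\gamma_\infty\in\mathbb R$ such that*
$$
\omega=\omega_\infty+O(t^{-1/2}),\qquad \theta=\omega_\infty t+b_1\log t+\gamma_\infty+O(t^{-1/2}).
$$

*Proof.* Since $\dot\ell=O(t^{-3/2})$, we have $\ell=\ell_\infty+O(t^{-1/2})$. This proves the first claim.

Put $x=\Gamma(\ell_\infty)\,tI$. By (17) there is $C_0>0$ such that, for large $t$,
$$
|t\dot x-x(1-x)|\le C_0t^{-1/2},\qquad x\ge-C_0t^{-1/2}.
$$
If $x\le8C_0t^{-1/2}$ for all large $t$, then $x=O(t^{-1/2})$. Otherwise $x>8C_0t^{-1/2}$ at some large time. In the region $8C_0t^{-1/2}\le x\le\frac34$ we have $t\dot x\ge x/8$, so $x\ge\frac34$ from some time on. Then
$$
t\frac d{dt}|x-1|\le-\frac34|x-1|+C_0t^{-1/2},
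$$
which gives $x=1+O(t^{-1/2})$.

In both cases (17) yields $|z|^2=C_1/t+O(t^{-3/2})$ for some $C_1\ge0$. Lemma III.2 then gives $\dot{\mathcal M}=-C_2t^{-2}+O(t^{-5/2})$, and hence
$$
\mathcal M=M(\varphi_{\omega_\infty})+C_2/t+O(t^{-3/2}).
$$
Solving (16) for $\omega$ and using (8), we find $b_1\in\mathbb R$ and $C_3\in\mathbb C$ such that
$$
\dot\theta=\omega+O(t^{-3/2})=\omega_\infty+\frac{b_1}t+\operatorname{Re}(C_3z^2)+O(t^{-3/2}).
$$
By (8) again, $z^2=(2i\xi\omega_\infty)^{-1}\frac d{dt}z^2+O(t^{-3/2})$. Since $z^2=O(t^{-1})$, integration proves the second claim. ∎

### B. Scattering asymptotics

**Lemma IV.2.** *Let $\zeta=\eta-pe^{-r}$. There is $\zeta_\infty\in L^2(\mathbb R^+)$ such that $\|\zeta(t)-e^{it\Delta_D}\zeta_\infty\|=O(t^{-1/2})$.*

*Proof.* The function $\zeta$ is bounded in $H^1$. For some $c>0$ it satisfies
$$
\zeta(t,0)=O(t^{-3/2}),\qquad \zeta_t=i\zeta_{rr}-H,\qquad H=G+(\dot p-ip)e^{-r}=O(t^{-1}e^{-cr}).
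$$
For $\lambda>0$ let $\zeta^\sharp(t,\lambda)=e^{i\lambda^2t}\int_0^\infty\zeta(t,r)\sin\lambda r\,dr$. This is the sine transform of $e^{-it\Delta_D}\zeta(t)$. It suffices to show that $\|\zeta^\sharp(t')-\zeta^\sharp(t)\|=O(t^{-1/2})$, uniformly in $t'>t$.

Consider first $\lambda>t$. Integration by parts gives $\lambda|\zeta^\sharp|\le|\zeta(\cdot,0)|+|\int_0^\infty\zeta_r\cos\lambda r\,dr|$. By the $H^1$ bound, both $\zeta^\sharp(t)$ and $\zeta^\sharp(t')$ have norm $O(t^{-1/2})$ in $L^2(\lambda>t)$.

For $\lambda<t$ we use the equation, in the form
$$
\zeta^\sharp(t',\lambda)-\zeta^\sharp(t,\lambda)=\int_t^{t'}e^{i\lambda^2s}\Big(i\lambda\,\zeta(s,0)-\int_0^\infty H(s,r)\sin\lambda r\,dr\Big)ds .
$$
Plancherel's theorem in the variable $\lambda^2$ gives $\int_0^\infty|\int e^{i\lambda^2s}f_1(s)\,ds|^2\lambda\,d\lambda\le\pi\|f_1\|_{L^2}^2$ for every $f_1\in L^2$. We also have $\lambda^2\le t\lambda$ and $\sin^2\lambda r\le r\lambda$. By Minkowski's inequality, the norm of the difference in $L^2(0<\lambda<t)$ is therefore at most
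$$
Ct^{1/2}\|\zeta(\cdot,0)\|_{L^2(t,\infty)}+C\int_0^\infty r^{1/2}\|H(\cdot,r)\|_{L^2(t,\infty)}\,dr=O(t^{-1/2}).\qquad ∎
$$

*Proof of the Theorem.* We have $v=U+pe^{-r}+\zeta$. Since $z$ and $\omega-\omega_\infty$ are $O(t^{-1/2})$,
$$
\|U+pe^{-r}-e^{i\theta}\varphi_{\omega_\infty}\|=O(t^{-1/2}).
$$
Lemmas IV.1 and IV.2 now give
$$
\big\|v(t)-e^{i(\omega_\infty t+b_1\log t+\gamma_\infty)}\varphi_{\omega_\infty}-e^{it\Delta_D}\zeta_\infty\big\|=O(t^{-1/2}).
$$
Returning to $\mathbb R^3$ and adding the free wave $u-u_{\rm rad}$ completes the proof. ∎

## V. APPENDICES

### A. Proof of Lemma II.1

Let $\operatorname{Re}\lambda>0$ and $\mu=\sqrt{-i\lambda}=e^{-i\pi/4}\sqrt\lambda$. The Laplace transform of $r(4\pi t^3)^{-1/2}e^{-r^2/4t}$ is $e^{-r\sqrt\lambda}$. Hence
$$
j_a(t)=\frac{e^{i\pi/4}}{\sqrt{4\pi t^3}}\int_0^\infty r\,e^{-e^{i\pi/4}ar}\,e^{-r^2/4t}\,dr
$$
has transform $(a+\mu)^{-1}$. Dropping one exponential or the other gives $|j_a|\le C\min\{t^{-3/2},t^{-1/2}\}$.

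Let $w(r)$ be the Laplace transform in $t$ of $v-e^{it-r}$. It lies in $H^1$ and solves $w_{rr}-\mu^2w=if$. Therefore
$$
w=\widehat{e^{it\Delta_D}f}+w(0)e^{-\mu r},\qquad (1+\mu)w(0)=w(0)-w_r(0)-i\tilde f(\mu),
$$
where the second identity follows on testing the equation with $e^{-\mu r}$. Here $w(0)$ and $-w_r(0)$ are the transforms of $q-e^{it}$ and $F(q)-e^{it}$. Since $j_a*e^{it}=e^{it}/(1+a)$, inverting the transforms gives (3), with
$$
h_a(t)=\int_0^\infty e^{-ar}\,(e^{it\Delta_D}f)(r)\,dr,\qquad \hat h=\frac{\tilde f(\mu)}{i\mu}\Big(1-\frac1{1+\mu}\Big).
$$

The free kernel $\mathcal G_t(r)=(4\pi it)^{-1/2}e^{ir^2/4t}$ has transform $e^{-\mu|r|}/(2i\mu)$. So
$$
h(t)=2\int_0^\infty f(r)\Big[\mathcal G_t(r)-\int_0^\infty e^{-r'}\mathcal G_t(r+r')\,dr'\Big]dr .
$$
The first term is the value at $0$ of the free evolution of the even extension of $f$. It is bounded by $C(\|f\|\|f'\|)^{1/2}$. The second term and $h_a$ are bounded by $C\|f\|$, by unitarity. This gives the required estimate for $t\le1$.

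For $t\ge1$, the bracket equals $-\int_0^\infty e^{-r'}\mathcal G_t'(r+r')\,dr'=O(t^{-3/2}(1+r))$. The Dirichlet kernel is $\mathcal G_t(r-r')-\mathcal G_t(r+r')=O(t^{-3/2}rr')$. Hence $|h|+|h_a|\le Ct^{-3/2}\|(1+r)f\|_{L^1}$. ∎

### B. Proof of Lemma II.2

By homogeneity we may take $\ell=\theta=0$. For $w=w_1+iw_2$,
$$
F(1+w)=1+w+2\sigma w_1+\sigma\big[(2\sigma+1)w_1^2+w_2^2+2iw_1w_2\big]+O(|w|^3).
$$
We apply this to $w=Q-1=\operatorname{Re}z+ig\operatorname{Im}z+O(|z|^2)$. The terms of (6) of order one cancel by (5).

Since $g^2=(1+\sigma)/(1-\sigma)$, the quadratic part of the expansion equals $N_+z^2+N_0|z|^2+N_-\bar z^2+O(|z|^3)$, where $N_0$ is real and
$$
N_\pm=\frac\sigma4\big(2\sigma+1-g^2\pm2g\big)=\frac{\sigma(\pm\tau-\sigma^2)}{2(1-\sigma)} .
$$
The terms of order two therefore cancel if $c_0=-N_0/(2\sigma)$ and
$$
\begin{pmatrix}\mu_2-1-\sigma&-\sigma\\-\sigma&\bar\mu_{-2}-1-\sigma\end{pmatrix}\begin{pmatrix}c_2\\ \bar c_{-2}\end{pmatrix}=\begin{pmatrix}N_+\\N_-\end{pmatrix}.
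$$
The matrix is invertible by (7), because $S=\mu_2+\bar\mu_{-2}$ is not real. This proves (6).

By Cramer's rule and $2\sigma\tau=(\mu_2^2-1)/2$, the number $\bar c_{-2}$ is a nonzero multiple of
$$
\sigma N_++(\mu_2-1-\sigma)N_-=\frac{\sigma(\mu_2-1)}{4(1-\sigma)}\big[\mu_2-1-2\tau(1-\tau)\big].
$$
This is positive, because
$$
\big(1+2\tau(1-\tau)\big)^2=1+4\tau(1-\tau)(1+\tau-\tau^2)<1+4\tau\sigma^2<1+4\tau\sigma=\mu_2^2 .\qquad ∎
$$
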